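\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,latexsym,amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof.}}{\hfill $\Box$\medskip\par}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\D{\mathbb{D}}
\def\ep{\epsilon}
\def\ph{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Parametric multisummability and resonance for singularly perturbed partial differential equations with several Gevrey levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\begin{center}{\bf Abstract}\end{center}
We consider linear and nonlinear Cauchy problems whose leading operator is a polynomial in $t^{k+1}\partial_t$ with coefficients holomorphic in a perturbation parameter. Their solutions split into Gevrey levels, one for each rate at which the roots of this polynomial tend to infinity. For linear equations with convergent data, we prove that the formal solution is multisummable in the parameter in all but finitely many directions. For nonlinear equations, the same holds under an explicit nonresonance condition on the direction. This condition is optimal: where it fails, we exhibit an equation with holomorphic coefficients whose formal solution is not multisummable for any choice of levels.}

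\section{Introduction}

The object of this work is the family of singularly perturbed equations
\begin{equation}\label{eq}
P(\ep,D)\,\partial_z^SX=F\big(t,z,\ep,(\ep^{\kappa_2}D^{\kappa_0}\partial_z^{\kappa_1}X)_{\kappa\in\mathcal S}\big),\qquad D=t^{k+1}\partial_t,
\end{equation}
with Cauchy data
\begin{equation}\label{data}
(\partial_z^lX)(t,0,\ep)=f_l(t,\ep),\qquad 0\le l\le S-1.
\end{equation}
Here $k,S\ge1$ are integers, $\mathcal S\subset\N^3$ is finite, $P(\ep,\xi)\in\C\{\ep\}[\xi]$, and $F(t,z,\ep,u)$ is holomorphic near the origin. We call the equation \emph{linear} if $F$ is affine in $u$. As $\ep\to0$, some roots of $P(\ep,\cdot)$ tend to infinity, at rates $|\ep|^{-q_1},\dots,|\ep|^{-q_m}$. The numbers $q_1<\dots<q_m$ are the \emph{levels} of the problem.

Our point of departure is the paper \cite{lama} by A. Lastra and S. Malek on the linear equation
\begin{equation}\label{lm}
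(\ep^{r_2}D^{s_2}+a_2)(\ep^{r_1}D^{s_1}+a_1)\partial_z^SX=\sum b_{\kappa_0\kappa_1}(z,\ep)\,t^s\partial_t^{\kappa_0}\partial_z^{\kappa_1}X,
\end{equation}
whose levels are $r_1/s_1$ and $r_2/s_2$. Their main theorem writes sectorial solutions as the sum of a convergent series in $\ep$ and of two functions with Gevrey expansions, one for each level. Such a decomposition does not allow one to recover a solution from its expansion, because the sectors may be too narrow. That requires multisummability, which is obtained in a remark of \cite{lama} for a special arrangement of the sectors.

The two-level decomposition was extended to strongly regular sequences in \cite{lamasa}, and to some equations with a quadratic nonlinearity in \cite{lama2}. In the latter paper multisummability is proved on one sector, again under an additional hypothesis on the covering. For one level, summability in a monomial was established by M. Canalis-Durand, J. Mozo-Fern\'andez and R. Sch\"afke \cite{cms} and by S. Carrillo \cite{ca}. Other results on parametric multisummability concern linear ordinary differential equations \cite{bamo,kami,ta} and moment differential equations \cite{lamisu}. The most recent one we know, by M. Ksi\k{a}\.zkiewicz and S. Michalik \cite{ksmi}, allows any number of levels for linear ordinary moment equations whose coefficients depend on $\ep$ only.

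Our aim is to decide in which directions the formal solution $\hat X$ of (\ref{eq}), (\ref{data}) is multisummable in $\ep$. As in \cite{lama}, its coefficients are bounded holomorphic functions on a sector in $t$, with vertex at $0$, times a disc in $z$. Under Assumptions (A) and (B) below, Theorems \ref{main} and \ref{opt} give the following.
\begin{enumerate}
\item The decomposition of \cite{lama} holds for any number of levels and for fully nonlinear equations. The gap condition $s_1r_2-s_2r_1>s_2$ is not needed.
\item If the equation is linear and the data are convergent, then $\hat X$ is $(q_1,\dots,q_m)$-summable in every direction outside an explicit finite set of singular directions.
\item For nonlinear equations, the same is true in the nonsingular directions which are not resonant. Resonance is the elementary inequality (\ref{res}) on the arguments of the roots of $P$.
\item For every $P$, up to a ramification of $\ep$, and every resonant direction, there is an equation (\ref{eq}) with zero data whose formal solution is not multisummable in that direction, whatever the levels. This can happen on a whole interval of directions.
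\end{enumerate}
To our knowledge, the second statement is new already for (\ref{lm}). The fourth contrasts with the theorem of B. Braaksma \cite{br}, by which formal power series solutions of nonlinear meromorphic ordinary differential equations are multisummable in the independent variable.

The solutions are Laplace integrals $\int W(\xi,z,\ep)e^{-\xi/(kt^k)}d\xi$, along paths which avoid the roots of $P$. When $\arg\ep$ varies, roots of different levels turn at different speeds, and a half-line may be trapped between two of them. For linear equations we therefore use broken paths, with an independent direction at each scale $|\xi|\asymp|\ep|^{-q_j}$. Piecewise linear paths appear, for a different purpose, in \cite{lama3}. A nonlinearity creates singularities at the multiples of each root, as is familiar from \'Ecalle's theory of resurgence. A large multiple of one root can then collide with a root of higher level and pinch the path. This is what happens in the resonant directions.

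The paper is arranged as follows. Section \ref{s2} describes the roots of $P$ and the Banach spaces in which we work. Section \ref{s3} solves the convolution problem for $W$. In Section \ref{s4} we construct analytic solutions and estimate their differences. The main theorem is proved in Section \ref{s5}, and its optimality in Section \ref{s6}.

\section{Banach spaces of functions with exponential growth}\label{s2}

Let $n_0$ be the degree of $P$ in $\xi$, and put $\D_R=\{z\in\C:|z|<R\}$.

\medskip
\textbf{Assumption (A):} The polynomial $P(0,\cdot)$ has no zero on $[0,\infty)$, and its degree is less than $n_0$.
\medskip

If $P(0,0)\ne0$, the first condition can be achieved by a rotation of $t$, which multiplies $D$ by a constant. The second one says that the perturbation is singular. By Puiseux's theorem,
$$P(\ep,\xi)=P(\ep,0)\prod_{\nu=1}^{n_0}\Big(1-\frac{\xi}{\lambda_\nu(\ep)}\Big),\qquad\lambda_\nu(\ep)=c_\nu\ep^{-\gamma_\nu}(1+o(1)),$$
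with $c_\nu\neq0$ and rational exponents $0\le\gamma_1\le\dots\le\gamma_{n_0}$. Let $q_1<\dots<q_m$ be the distinct positive exponents, and let $q_0=0$. We put
$$A_j=\{\arg c_\nu:\gamma_\nu=q_j\}+2\pi\Z,\qquad\Pi(\ep,\xi)=\prod_{\nu=1}^{n_0}(1+|\ep|^{\gamma_\nu}|\xi|).$$
The set $A_0$ may be empty, and it does not contain $0$. For $\arg\ep=\ph\in\R$, the limit arguments of the roots of exponent $q_j$ form the set $A_j-q_j\ph$. This set is $2\pi$-periodic in $\ph$, since one turn of $\ep$ permutes the roots.

\begin{lemma}\label{lP}
There is $L>1$ with the following property. For every $\eta>0$ there are $c,r_0>0$ such that $|P(\ep,\xi)|\ge c\,\Pi(\ep,\xi)$ whenever $0<|\ep|<r_0$ and, for each $0\le j\le m$,
$$|\ep|^{q_j}|\xi|\notin[1/L,L]\qquad\text{or}\qquad\dist(\arg\xi+q_j\arg\ep,A_j)\ge\eta .$$
\end{lemma}
\begin{proof}
Take $L=4\max_\nu\max(|c_\nu|,1/|c_\nu|)$. For small $\ep$, each quotient $\zeta=\xi/\lambda_\nu$ satisfies $|\zeta|\le1/2$, or $|\zeta|\ge2$, or $\dist(\arg\zeta,2\pi\Z)\ge\eta/2$. In all three cases, $|1-\zeta|/(1+|\zeta|)$ has a positive lower bound which depends only on $\eta$.
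\end{proof}

We now fix $\vartheta\in(0,\pi/2)$.

\begin{defin}
A \emph{path} is a curve $s\mapsto s+ig(s)$, $s\ge0$, where $g$ is real, continuous and piecewise affine, $g(0)=0$ and $|g'|\le\tan\vartheta$. A \emph{channel} of length $\rho\in(0,\infty]$ is a set
$$\Omega=\{s+iy:\ 0<s<\rho,\ g_-(s)<y<g_+(s)\},$$
where $g_\pm$ define paths and $g_-<g_+$ on $(0,\infty)$. It is \emph{straight} if $g_-$ and $g_+$ are linear.
\end{defin}

Each $\xi\in\Omega$ is joined to $0$ inside $\Omega$ by a path, namely a convex combination of $g_-$ and $g_+$. If $\xi'$ precedes $\xi$ on a path, then $|\arg(\xi-\xi')|\le\vartheta$. Along a path, $|d\xi|\le ds/\cos\vartheta$.

\begin{defin}
Let $\sigma\ge1$ and $0<R\le1$. We put $\varpi(s)=s^{1/k-1}(1+s)^{-2}$ and
$$M(s,z)=\sigma\varpi(\sigma s)\exp\big(\sigma s(1+|z|/R)\big).$$
We denote by $B(\Omega)$ the Banach space of holomorphic functions $V$ on $\Omega\times\D_R$ such that
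$$\|V\|=\sup_{\Omega\times\D_R}\frac{|V(\xi,z)|}{M(\re\xi,z)}<\infty.$$
\end{defin}

These norms are variants of those in \cite{cota,lama}. Letting the exponential type depend on $|z|$ is the usual device of Cauchy--Kovalevskaya arguments. We write $\partial_z^{-1}$ for integration from $z=0$, and $(b*V)(\xi,z)=\int_0^\xi b(\xi-\xi',z)V(\xi',z)\,d\xi'$.

\begin{lemma}\label{lB}
There is a constant $C$, depending only on $k$ and $\vartheta$, such that the following hold.
\begin{enumerate}
\item[a)] If $|\psi(\xi)|\le|\xi|^{1/k-1}e^{K|\xi|}$, $|\arg\xi|\le\vartheta$ and $\sigma\ge2K/\cos\vartheta$, then $|\psi(\xi)|\le C\sigma^{-1/k}M(\re\xi,z)$.
\item[b)] $(1+|\xi|)^n|\partial_z^{-n}V(\xi,z)|\le(CR)^n\|V\|M(\re\xi,z)$ for $V\in B(\Omega)$ and $n\ge0$.
\item[c)] Let $b$ be holomorphic on $\{\re\xi>0\}\times\D_R$, with $|b|\le M(\re\xi,z)$ for $|\arg\xi|\le\vartheta$. Then $b*V$, computed along a path in $\Omega$, is independent of the path. It belongs to $B(\Omega)$, and $\|b*V\|\le C\|V\|$.
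\item[d)] If $\Omega$ is straight, convolution along segments satisfies $\|V_1*V_2\|\le C\|V_1\|\|V_2\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $s=\re\xi$. Part a) holds because $(1+\sigma s)^2e^{-\sigma s/2}$ is bounded. Part b) follows by iterating
$$\int_0^{|z|}M(s,r)\,dr\le R\min\Big(1,\frac1{\sigma s}\Big)M(s,z)\le\frac{2R}{1+s}M(s,z).$$
The function $\varpi$ is decreasing and integrable, and $\varpi(s/2)\le8\varpi(s)$. Hence $\varpi*\varpi\le C\varpi$, and so $\int_0^sM(s-s',z)M(s',z)ds'\le CM(s,z)$. This proves d) and the bound in c).

The region between two paths from $0$ to $\xi$ lies in $\Omega$, and $|\arg(\xi-\xi')|\le\vartheta$ at each of its points $\xi'$. A vertical cut of this region at distance $s'$ from either end contributes $O(s'^{1/k})$ to the integral. Cauchy's theorem therefore gives independence of the path. Finally, for $\xi$ near a given $\xi_0\in\Omega$, we may follow a fixed path up to a point slightly to the left of $\xi_0$, and then the segment from this point to $\xi$. Both integrals are holomorphic in $(\xi,z)$.
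\end{proof}

\section{An auxiliary convolution problem}\label{s3}

\textbf{Assumption (B):}
\begin{enumerate}
\item[(B.1)] Every $\kappa\in\mathcal S$ satisfies $\kappa_1\le S$, $\kappa_0+\kappa_1\le S+n_0$ and $\kappa_2\ge\sum_{1\le\nu\le\kappa_0+\kappa_1-S}\gamma_\nu$.
\item[(B.2)] $F(0,z,\ep,0)\equiv0$, and $\partial F/\partial u_\kappa$ vanishes at the origin whenever $\kappa_1=S$.
\end{enumerate}

Thus all the terms with $\kappa_0+\kappa_1\le S$ are allowed, together with the terms of higher order which are dominated by $P$. More precisely, (B.1) gives
\begin{equation}\label{dom}
|\ep|^{\kappa_2}|\xi|^{\kappa_0}\le(1+|\xi|)^{S-\kappa_1}\Pi(\ep,\xi),\qquad|\ep|\le1.
\end{equation}

\textbf{Remark:} If $s\ge(k+1)\kappa_0$, then $t^s\partial_t^{\kappa_0}$ is a combination of $1,D,\dots,D^{\kappa_0}$ with polynomial coefficients. So (\ref{lm}) satisfies (B) as soon as $s\ge(k+1)\kappa_0$, $\kappa_1<S$ and $\kappa_0+\kappa_1\le S$. The last inequality is not listed in the arXiv version of \cite{lama}, but the majorant argument there needs it, and it cannot be omitted. Indeed, consider the limit equation $a_1a_2\partial_z^SX=zt^s\partial_t^{\kappa_0}\partial_z^{\kappa_1}X$ with the Cauchy data of $t^{\kappa_0}z^{\kappa_1}$. Its formal solution $\sum_nx_nt^{\kappa_0+n(s-\kappa_0)}z^{\kappa_1+n(S+1-\kappa_1)}$ has $|x_{n+1}/x_n|\asymp n^{\kappa_0+\kappa_1-S}$, and diverges if $\kappa_0+\kappa_1>S$.
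\medskip

The Borel transform of a series $f=\sum_{n\ge1}f_nt^n$ is
$$\mathcal Bf(\xi)=\sum_{n\ge1}f_n\frac{k^{-n/k}\xi^{n/k-1}}{\Gamma(n/k)},\qquad\re\xi>0.$$
If $|f|\le1$ on $\D_{\rho_0}$, there is $K$, depending only on $k$ and $\rho_0$, such that $\psi=\mathcal Bf$ satisfies
\begin{equation}\label{gr}
|\psi(\xi)|\le K|\xi|^{1/k-1}e^{K|\xi|}.
\end{equation}
Let $F=\sum_\beta F_\beta(t,z,\ep)u^\beta$ be bounded on the polydisc of radius $\rho_0$, and put $b_\beta=\mathcal B(F_\beta-F_\beta|_{t=0})$. By Cauchy's estimates, the functions $\rho_0^{|\beta|}F_\beta$ are uniformly bounded, and the $\rho_0^{|\beta|}b_\beta$ satisfy (\ref{gr}) with a common $K$.

Given functions $\psi_0,\dots,\psi_{S-1}$ on a channel $\Omega$, we associate to $V\in B(\Omega)$ the functions
\begin{equation}\label{WU}
W=\sum_{l=0}^{S-1}\psi_l(\xi)\frac{z^l}{l!}+\frac{\partial_z^{-S}V}{P(\ep,\xi)},\qquad U_\kappa=\ep^{\kappa_2}\xi^{\kappa_0}\partial_z^{\kappa_1}W.
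\end{equation}
Then $V=P\,\partial_z^SW$. Writing $U^{*\beta}$ for the convolution monomials, the auxiliary problem is
\begin{equation}\label{aux}
V=\mathcal H(V):=b_0+\sum_{|\beta|\ge1}\big(F_\beta(0,z,\ep)\,U^{*\beta}+b_\beta*U^{*\beta}\big).
\end{equation}

\begin{prop}\label{pfix}
Let $c,K>0$. There exist $\sigma,R,r_0,C$ with the following property. Let $0<|\ep|<r_0$, and let $\Omega$ be a channel on which $|P|\ge c\,\Pi$. Assume that $\Omega$ is straight or that the equation is linear. Let the $\psi_l$ be holomorphic on $\Omega$ and satisfy (\ref{gr}). Then the iterates $\mathcal H^n(0)$ converge in $B(\Omega)$, at a uniform rate, to a solution of (\ref{aux}), and $\|W\|\le C$. The constants can be chosen so that the norms $\|U_\kappa\|$ are below any prescribed positive number.
\end{prop}
\begin{proof}
In this proof, $C$ does not depend on $\Omega$, $\ep$, $R$, or on $\sigma$, which is large. By (\ref{dom}) and parts a), b) of Lemma \ref{lB},
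$$\|U_\kappa(0)\|\le C\sigma^{-1/k},\qquad\|U_\kappa(V)-U_\kappa(V')\|\le CR^{S-\kappa_1}\|V-V'\|.$$
Let $\sigma^{-1/k}\le\delta_0$, with $\delta_0$ small. On the ball $\|V\|\le\delta_0$ we then have $\|U_\kappa\|\le C\delta_0$. We estimate the Lipschitz constant of $\mathcal H$ on this ball.

The terms with $|\beta|\ge2$ occur only when $\Omega$ is straight. By parts c) and d) of Lemma \ref{lB}, they contribute at most $C\sum_{|\beta|\ge2}|\beta|\rho_0^{-|\beta|}(C\delta_0)^{|\beta|-1}=O(\delta_0)$. The terms $b_\beta*U_\kappa$ with $|\beta|=1$ contribute $O(\sigma^{-1/k})$, by parts a) and c). A term $F_\beta(0,z,\ep)U_\kappa$ contributes $O(R)$ if $\kappa_1<S$. If $\kappa_1=S$, it contributes $O(R+r_0)$, by (B.2).

The Lipschitz constant is thus at most $C(\delta_0+R+r_0)$. In the same way, $\|\mathcal H(0)\|\le C\sigma^{-1/k}$. We choose $\delta_0,R,r_0$ so that the first bound is at most $1/2$, and then $\sigma$ so that the second is at most $\delta_0/2$. Then $\mathcal H$ is a contraction of the ball. The bound on $W$ follows from (\ref{WU}) and $|P|\ge c$.
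\end{proof}

The iterates commute with restriction to a smaller channel, and they do not involve $\sigma$ or $R$. Hence the solutions built on two channels agree on every common subchannel on which the $\psi_l$ agree. If $\Omega$ is fixed, $\ep$ varies in an open set and the $\psi_l$ are holomorphic in $\ep$, then so is $W$.

\section{Analytic solutions of the singularly perturbed problem}\label{s4}

\subsection{Laplace transform along broken paths}

Put $x=1/(kt^k)$, so that $D=-\partial_x$. Let $\omega=(\pi/2-\vartheta)/2$, $\Delta=\cos(\vartheta+\omega)$ and
$$\mathcal T=\{t:\ 0<|t|<r_{\mathcal T},\ k|\arg t|<\omega\},$$
where $r_{\mathcal T}<\rho_0$ is so small that $\Delta|x|\ge4\sigma$ on $\mathcal T$. We denote by $\E$ the Banach space of bounded holomorphic functions on $\mathcal T\times\D_R$. For $t\in\mathcal T$, $|\arg\xi|\le\vartheta$ and $s=\re\xi$, one has
\begin{equation}\label{ker}
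|e^{-x\xi}|M(s,z)\le\sigma\varpi(\sigma s)e^{-\Delta|x|s/2}.
\end{equation}
If $\Omega$ has infinite length and $V\in B(\Omega)$, we define $\mathcal LV(t,z)=\int e^{-x\xi}V(\xi,z)\,d\xi$ along a path in $\Omega$. By (\ref{ker}), the choice of path is irrelevant, and the norm of $\mathcal L:B(\Omega)\to\E$ is bounded in terms of $k$ and $\vartheta$ only.

\begin{prop}\label{plap}
In the setting of Proposition \ref{pfix}, let $\Omega$ have infinite length and let the $\|U_\kappa\|$ be small enough. Then $X=\mathcal LW$ solves (\ref{eq}), (\ref{data}) with $f_l=\mathcal L\psi_l$.
\end{prop}
\begin{proof}
Differentiation under the integral sign gives $P(\ep,D)\partial_z^SX=\mathcal LV$ and $\ep^{\kappa_2}D^{\kappa_0}\partial_z^{\kappa_1}X=\mathcal LU_\kappa$. By Cauchy's theorem and termwise integration on $[0,\infty)$, the Laplace transform of $b_\beta$ along \emph{any} path equals $F_\beta-F_\beta|_{t=0}$. The part of a path which lies beyond one of its points $\xi'$, translated by $-\xi'$, is again a path. Fubini's theorem therefore yields
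$$\mathcal L(b_\beta*V')=(F_\beta-F_\beta|_{t=0})\,\mathcal LV',\qquad V'\in B(\Omega).$$
If $\Omega$ is straight, integration along a half-line also gives $\mathcal L(U^{*\beta})=(\mathcal LU)^\beta$. Since $|\mathcal LU_\kappa|<\rho_0$, applying $\mathcal L$ to (\ref{aux}) gives (\ref{eq}).
\end{proof}

\subsection{Solutions on a good covering and their differences}

Let $J_0$ be the component of $\R\setminus A_0$ which contains $0$. A \emph{multidirection} is a vector $\theta=(\theta_0,\dots,\theta_m)\in(-\pi/2,\pi/2)^{m+1}$ with $\theta_0\in J_0$. It is \emph{straight} if its entries are equal. It is \emph{regular at} $\ph\in\R$ if $\theta_j+q_j\ph\notin A_j$ for every $j$. Below, $[a,b]$ denotes the segment between $a$ and $b$, in either order.

\begin{defin}
A \emph{directed covering} consists of angles $\ph_0<\dots<\ph_\varsigma=\ph_0+2\pi$, with steps less than $\pi$, and of multidirections $\theta^p$, $0\le p<\varsigma$, such that $\theta^p$ is regular at each point of $[\ph_p,\ph_{p+1}]$. Indices are taken modulo $\varsigma$. The covering is \emph{straight} if all the $\theta^p$ are straight.

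The \emph{index} $j(p)$ of $\ph_p$ is the least $j$ such that $[\theta_j^{p-1},\theta_j^p]+q_j\ph_p$ meets $A_j$. If there is no such $j$, we put $j(p)=\infty$ and $q_\infty=\infty$.
\end{defin}

Note that $j(p)\ge1$. Straight coverings exist, because the $A_j$ are discrete and regularity is an open condition on $\ph$. For small $\delta,r_0>0$, the sectors
$$\mathcal E_p=\{\ep:\ 0<|\ep|<r_0,\ \ph_p-\delta<\arg\ep<\ph_{p+1}+\delta\}$$
cover a punctured disc, and only consecutive ones meet. We use two kinds of Cauchy data.

\emph{Convergent data} are functions $f_l\in t\,\C\{t,\ep\}$. For these we put $\psi_{p,l}=\mathcal Bf_l$ for all $p$.

\emph{Sectorial data} are attached to a straight covering, whose $\theta^p$ we regard as numbers. On $\mathcal E_p$ they are given by $f_l=\mathcal L\psi_{p,l}$, where, for some $\eta_0,K>0$:
\begin{itemize}
\item $\psi_{p,l}(\xi,\ep)$ is holomorphic and satisfies (\ref{gr}) on $\{|\arg\xi-\theta^p|<\eta_0\}\times\mathcal E_p$;
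\item for $\ep\in\mathcal E_{p-1}\cap\mathcal E_p$, the functions $\psi_{p-1,l}$ and $\psi_{p,l}$ have a common holomorphic continuation, satisfying (\ref{gr}), to the set where $\dist(\arg\xi,[\theta^{p-1},\theta^p])<\eta_0$ and $0<|\xi|<\eta_0|\ep|^{-q_{j(p)}}$.
\end{itemize}
The second kind is modelled on the data of \cite{lama}. In the notation of that paper, $\xi=k\tau^k\ep^{-r_2/s_2}$ and $\psi=W_{i,j}/\xi$.

\begin{theo}\label{tsol}
Assume (A) and (B). Consider a directed covering, which is straight if the equation is not linear, and convergent or sectorial data. For suitable $\mathcal T,R,\delta,r_0$, there are bounded holomorphic functions $X_p:\mathcal E_p\to\E$ which solve (\ref{eq}), (\ref{data}). Moreover, there are $K_1,K_2>0$ such that
\begin{equation}\label{flat}
|X_p(t,z,\ep)-X_{p-1}(t,z,\ep)|\le K_1\exp\Big(-\frac{K_2}{|t|^k|\ep|^{q_{j(p)}}}\Big)
\end{equation}
on $\mathcal T\times\D_R\times(\mathcal E_{p-1}\cap\mathcal E_p)$. If $j(p)=\infty$, the difference vanishes.
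\end{theo}
\begin{proof}
We choose $\eta,\delta$ small, with $\eta<\eta_0$ for sectorial data, and then $\vartheta$, so that:
\begin{itemize}
\item $|\tan\theta_j^p|+\eta\le\tan\vartheta$ for all $p$ and $j$;
\item $\dist(\theta^p_j+q_j\arg\ep,A_j)\ge3\eta$ on $\mathcal E_p$, for all $j$;
\item $\dist([\theta_j^{p-1},\theta_j^p]+q_j\arg\ep,A_j)\ge3\eta$ on $\mathcal E_{p-1}\cap\mathcal E_p$, for $j<j(p)$.
\end{itemize}

\emph{The channels.} For $0<r<1$, put $\ell_0=0$, $\ell_j=r^{-(q_{j-1}+q_j)/2}$ for $1\le j\le m$, and $\ell_{m+1}=\infty$. Let $g_{p,r}$ be the path with slope $\tan\theta_j^p$ on $(\ell_j,\ell_{j+1})$, $0\le j\le m$. For $g=g_{p,r}$ and $\tilde g=g_{p',r'}$, let $\Omega(g,\tilde g,\rho)$ be the channel of length $\rho$ bounded by
$$g_-(s)=\min(g(s),\tilde g(s))-\eta s,\qquad g_+(s)=\max(g(s),\tilde g(s))+\eta s.$$
It is straight if the covering is straight. Let $r,r'\in[|\ep|/2,2|\ep|]$. We claim that $|P|\ge c\,\Pi$ on this channel, for small $\ep$ and a fixed $c>0$, in the following two cases:
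\begin{enumerate}
\item[(i)] $p'=p$, $\ep\in\mathcal E_p$ and $\rho=\infty$;
\item[(ii)] $p'=p-1$, $\ep\in\mathcal E_{p-1}\cap\mathcal E_p$ and $\rho=\eta_1|\ep|^{-q_{j(p)}}$, where $\eta_1=\min(\eta,1/L)\cos\vartheta$.
\end{enumerate}
Let $\xi=s+iy$ be a point of the channel with $|\ep|^{q_j}|\xi|\in[1/L,L]$. In case (ii), the choice of $\rho$ forces $j<j(p)$. Since $s\asymp|\ep|^{-q_j}$, we have $\ell_j=o(s)$ and $s<\ell_{j+1}$ as $\ep\to0$, for both $r$ and $r'$. Hence
$$g(s)/s=\tan\theta_j^p+o(1),\qquad\tilde g(s)/s=\tan\theta_j^{p'}+o(1).$$
So $\arg\xi$ is within $2\eta$ of $[\theta_j^{p'},\theta_j^p]$, and Lemma \ref{lP} proves the claim. In both cases the functions $\psi_{p,l}$ are defined on the channel and satisfy (\ref{gr}). Proposition \ref{pfix} thus applies to all these channels, with the same constants.

\emph{The solutions.} Let $W_{p,r}$ be the function it provides on $\Omega(g_{p,r},g_{p,r},\infty)$, and put $X_p=\mathcal LW_{p,r}$. By Proposition \ref{plap}, this is a solution, bounded uniformly in $\ep$. By case (i), $W_{p,r}$ and $W_{p,r'}$ are restrictions of one function on a larger channel. So $X_p$ does not depend on $r\in[|\ep|/2,2|\ep|]$. We may therefore keep $r$ fixed while $\ep$ varies in a small disc, and this shows that $X_p$ is holomorphic in $\ep$.

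\emph{The differences.} By case (ii), $W_{p-1,r}$ and $W_{p,r}$ agree, for $\re\xi<\rho$, with one function $W$ on $\Omega(g_{p,r},g_{p-1,r},\rho)$, and $\|W\|\le C$. If $\rho=\infty$, then $X_p=X_{p-1}$. Otherwise, Cauchy's theorem expresses $X_p-X_{p-1}$ by the integrals over the parts $\re\xi\ge\rho/2$ of the two paths, and over the vertical segment which joins them at $\re\xi=\rho/2$. We may assume $\rho\ge2$. By (\ref{ker}), these three integrals are $O(\rho\, e^{-\Delta|x|\rho/4})=O(e^{-\Delta|x|\rho/8})$. This is (\ref{flat}).
\end{proof}

\section{Formal solutions in the parameter and their multisummability}\label{s5}

\subsection{A Ramis--Sibuya theorem with several levels}

A series $\hat f=\sum f_n\ep^n$ with coefficients in a Banach space is \emph{$q$-Gevrey} if $\|f_n\|\le CA^nn!^{1/q}$ for some $C,A$. It is the \emph{$q$-Gevrey expansion} of a function $f$, holomorphic on a sector, if on each proper closed subsector
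$$\Big\|f(\ep)-\sum_{n<N}f_n\ep^n\Big\|\le CA^NN!^{1/q}|\ep|^N,\qquad N\ge0.$$
It is \emph{$q$-summable in the direction $d$} if this holds on a sector bisected by $d$ with opening larger than $\pi/q$. The function $f$ is then unique, and is called its sum.

The series is \emph{$(q_1,\dots,q_m)$-summable in the direction $d$} if, for some integer $N\ge1$, one has $\hat f(\ep^N)=\hat f_1+\dots+\hat f_m$, where $\hat f_j$ is $Nq_j$-summable in the direction $d/N$. This is W. Balser's characterization of multisummability. The sum is obtained by adding the sums of the $\hat f_j$, and does not depend on the decomposition. We refer to \cite[Chapters 6 and 10]{ba}.

The next statement is Theorem (RS) of \cite{lama}, where it is proved for two levels and its extension is pointed out. A similar criterion is used in \cite{ta}. We recall the argument because we need the last assertion.

\medskip
\textbf{Theorem (RS)} {\itshape Let $G_p:\mathcal E_p\to\E$ be bounded and holomorphic. On $\mathcal E_{p-1}\cap\mathcal E_p$, assume that $\|G_p-G_{p-1}\|\le K_1\exp(-K_2|\ep|^{-q_{j(p)}})$, the difference being zero if $j(p)=\infty$. Then, after reducing $r_0$,
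$$G_p=a+G_p^1+\dots+G_p^m,$$
where $a\in\E\{\ep\}$, and $G_p^j$ has on $\mathcal E_p$ a $q_j$-Gevrey expansion which is independent of $p$. Moreover, $G^j_p=G^j_{p-1}$ on $\mathcal E_{p-1}\cap\mathcal E_p$ whenever $j(p)\ne j$.}

\begin{proof}
Fix $r<r_0$. For $\ph_p<\arg\ep<\ph_{p+1}$ and $|\ep|<r$, define the Cauchy--Heine integral
$$G_p^j(\ep)=\frac1{2\pi i}\sum_{p':\,j(p')=j}\int_0^{re^{i\ph_{p'}}}\frac{G_{p'}(\zeta)-G_{p'-1}(\zeta)}{\zeta-\ep}\,d\zeta,$$
and continue it to $\mathcal E_p\cap\D_{r/2}$ by deforming the segments. We expand $1/(\zeta-\ep)$ in powers of $\ep$ and use $\int_0^rs^{-N-1}\exp(-K_2s^{-q_j})ds\le CA^NN!^{1/q_j}$. This gives the $q_j$-Gevrey expansion. By Cauchy's formula, $G_p^j-G_{p-1}^j$ equals $G_p-G_{p-1}$ if $j(p)=j$, and vanishes otherwise. The functions $G_p-\sum_jG_p^j$ therefore glue to a bounded holomorphic function $a$ on a punctured disc, and $a$ extends to the origin.
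\end{proof}

\subsection{Multisummability of the formal solution}

\begin{defin}
A direction $d\in\R$ is \emph{singular} if $q_jd\in A_j$ for some $j\ge1$. If $d$ is nonsingular and $0\le j\le m$, we write $(q_jd-\alpha_j^-,\,q_jd+\alpha_j^+)$ for the component of $\R\setminus A_j$ which contains $q_jd$. We say that $d$ is \emph{resonant} if it is nonsingular and
\begin{equation}\label{res}
\min\big(\alpha_h^++\alpha_j^-,\ \alpha_h^-+\alpha_j^+\big)\le\frac\pi2\Big(1-\frac{q_h}{q_j}\Big)\qquad\text{for some }0\le h<j\le m.
\end{equation}
\end{defin}

There are finitely many singular directions modulo $2\pi$. For $\arg\ep=d$, the numbers $\alpha_j^\pm$ are the limit angles between the positive axis and the nearest roots of exponent $q_j$ on either side. If $A_0$ is empty, then $\alpha_0^\pm=\infty$. We can now state the main result.

\begin{theo}\label{main}
Assume (A) and (B).
\begin{enumerate}
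\item[1)] The solutions of Theorem \ref{tsol} can be written as
$$X_p=a+X_p^1+\dots+X_p^m,$$
where $a\in\E\{\ep\}$, and $X_p^j$ has a $q_j$-Gevrey expansion $\hat X^j\in\E[[\ep]]$ on $\mathcal E_p$. The series $\hat X=a+\hat X^1+\dots+\hat X^m$ is a formal solution of (\ref{eq}). For convergent data, it satisfies (\ref{data}) and does not depend on the covering, up to shrinking $\mathcal T$ and $R$.
\item[2)] If the data are convergent and the equation is linear, then $\hat X$ is $(q_1,\dots,q_m)$-summable in every nonsingular direction.
\item[3)] If the data are convergent and $F$ is arbitrary, then $\hat X$ is $(q_1,\dots,q_m)$-summable in every nonsingular direction which is not resonant.
\end{enumerate}
In 2) and 3), $\mathcal T$ and $R$ depend on the direction, and the sum solves (\ref{eq}), (\ref{data}).
\end{theo}
\begin{proof}
The decomposition in 1) follows from (\ref{flat}) and Theorem (RS). In particular, each $X_p$ has the asymptotic expansion $\hat X$. On compact subsets of $\mathcal T\times\D_R$, asymptotic expansions are compatible with $\partial_t$, with $\partial_z$ and with substitution in $F$. So $\hat X$ is a formal solution.

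For convergent data, $X_p$ is determined by $\theta^p$, by the observation after Proposition \ref{pfix}. Given two directed coverings, we can form a third which agrees with the first on one half of the circle and with the second on the other half. Its solutions share one expansion, so the two series $\hat X$ coincide.

We turn to 2) and 3). Let $d$ be nonsingular. Substituting $\ep^N$ for $\ep$ replaces $q_j$ by $Nq_j$ and $d$ by $d/N$. It preserves (A), (B), the sets $A_j$ and the numbers $\alpha_j^\pm$. We may thus assume $q_1>1/2$. Put $I_0=\R$ and
$$I_j=\Big[d-\frac{\pi}{2q_j},\,d+\frac{\pi}{2q_j}\Big]\subset(d-\pi,d+\pi),\qquad1\le j\le m.$$
For $0\le j\le m$, the interval
$$J_j(\ph)=\big(-\alpha_j^--q_j(\ph-d),\ \alpha_j^+-q_j(\ph-d)\big)$$
is a component of $\R\setminus(A_j-q_j\ph)$. We say that $\theta$ is \emph{adapted at} $\ph$ if it is regular at $\ph$, and $\theta_j\in J_j(\ph)$ for every $j$ such that $\ph\in I_j$. Since the $I_j$ are closed, this is an open condition on $\ph$.

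If $\ph\in I_j$, the open interval $J_j(\ph)$ contains the point $-q_j(\ph-d)$ of $[-\pi/2,\pi/2]$. Hence
\begin{equation}\label{meet}
J_j(\ph)\cap(-\pi/2,\pi/2)\neq\emptyset,\qquad\ph\in I_j.
\end{equation}
Choosing each entry separately, we obtain an adapted multidirection at every $\ph$.

If $d$ is not resonant, there is even a straight one. Indeed, let $h<j$ and $\ph\in I_j$. The intervals $J_h(\ph)$ and $J_j(\ph)$ meet exactly when
$$-(\alpha_h^++\alpha_j^-)<(q_j-q_h)(\ph-d)<\alpha_h^-+\alpha_j^+.$$
This holds, because $(q_j-q_h)|\ph-d|\le\frac\pi2(1-q_h/q_j)$ and (\ref{res}) fails. In view of (\ref{meet}), the interval $(-\pi/2,\pi/2)$ and the intervals $J_j(\ph)$ with $\ph\in I_j$ meet pairwise. Their intersection is therefore a nonempty open interval. Any point of it outside the discrete set $\bigcup_j(A_j-q_j\ph)$ defines a straight multidirection adapted at $\ph$.

By compactness of $[d-\pi,d+\pi]$, there is a directed covering with $\ph_0=d-\pi$ such that $\theta^p$ is adapted at every point of $[\ph_p,\ph_{p+1}]$. In case 3) we take it straight. In both cases Theorem \ref{tsol} and part 1) apply to it. If $\ph_p\in I_j$, then $\theta_j^{p-1}$ and $\theta_j^p$ both lie in $J_j(\ph_p)$, so that $j(p)\ne j$. By the last assertion of Theorem (RS), the functions $X_p^j$ glue over a neighborhood of $I_j$. This gives a sector bisected by $d$ with opening larger than $\pi/q_j$. Thus $\hat X^j$ is $q_j$-summable in the direction $d$. Consequently $\hat X$ is multisummable, and near the direction $d$ its sum is one of the solutions $X_p$.
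\end{proof}

\section{Failure of multisummability in resonant directions}\label{s6}

\subsection{Two auxiliary results}

The first lemma is classical for a single series (see \cite[Chapter 6]{ba}). We include its short proof.

\begin{lemma}\label{ltaub}
Let $\hat f=\hat f_1+\dots+\hat f_\nu$, where $\hat f_n$ is $\ell_n$-summable in the direction $d$ with sum $f_n$, and $\ell_1<\dots<\ell_\nu\le q$. If $\hat f$ is $q'$-Gevrey for some $q'>q$, then it is the $q'$-Gevrey expansion of $f_1+\dots+f_\nu$ on a sector bisected by $d$ with opening larger than $\pi/q$.
\end{lemma}
\begin{proof}
Let $\nu=1$, and put $\beta=1/\ell_1-1/q'$. The Borel transform $B(\zeta)=\sum B_n\zeta^n$ of order $\ell_1$ satisfies $\|B_n\|\le CA^nn!^{-\beta}$. It also satisfies $\|B(\zeta)\|\le C\exp(K|\zeta|^{\ell_1})$ on a sector around $d$. On that sector,
$$\Big\|B(\zeta)-\sum_{n<N}B_n\zeta^n\Big\|\le C_1A_1^NN!^{-\beta}|\zeta|^N\exp(K|\zeta|^{\ell_1}).$$
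Indeed, if $2A|\zeta|\le N^\beta$, the tail is dominated by a geometric series. Otherwise we estimate $B$ and the partial sum separately, using $1\le(2A|\zeta|N^{-\beta})^{N-n}$ for $0\le n<N$ and $N^n/n!\le e^N$. The Laplace transform of order $\ell_1$ now gives the assertion.

If $\nu>1$, the series $\hat f_1=\hat f-\sum_{n\ge2}\hat f_n$ is $\ell_2$-Gevrey. By the first case it is $\ell_2$-summable, with the same sum. We add it to $\hat f_2$ and conclude by induction.
\end{proof}

We next consider the function
$$w(u)=\sum_{n\ge1}\frac1{n!}\Big(\frac1{1-u}\Big)^{*n},\qquad u\in\C\setminus[1,\infty).$$
On a set which is star-shaped about $0$ and on which $|1-u|\ge1/C$, the $n$-th convolution power is at most $C^n|u|^{n-1}/(n-1)!$ in modulus. So $w$ is holomorphic, and $|w(u)|\le C\exp(2\sqrt{C|u|})$ on such a set. Integration along the half-lines $\arg u\in(-2\pi,0)$ defines
$$E(y)=\int\frac{e^{-yu}}{1-u}\,du,\qquad\Phi(y)=\int e^{-yu}w(u)\,du=e^{E(y)}-1,$$
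for $-\pi/2<\arg y<5\pi/2$. On this sector, $E$ and $\Phi$ have $1$-Gevrey expansions in $1/y$ without constant term. The residue theorem gives
\begin{equation}\label{stokes}
E(y)=E(ye^{2\pi i})-2\pi i\,e^{-y},\qquad|\arg y|<\pi/2.
\end{equation}
The next lemma says that $w$ cannot be continued across the positive axis, even approximately. The proof tests $w$ against a Gaussian wave packet, as in the FBI transform.

\begin{lemma}\label{lw}
Let $1\le a<b$, $0<\eta<1$ and $C,c>0$. If the integer $N$ is large, there is no holomorphic function $H$ on the disc $|u-N|<\eta N$ such that $|H|\le\exp(CN^a)$ on the disc and $|H-w|\le\exp(-cN^b)$ on its part $\im u\le-\eta^2N/16$.
\end{lemma}
\begin{proof}
By (\ref{stokes}), $\Phi$ extends to a bounded function on $|y|\ge1$, $-\pi/2\le\arg y\le3\pi/2$. For $\im u<0$, the inversion formula $w(u)=\frac1{2\pi i}\int e^{uy}\Phi(y)dy$ may therefore be taken along the boundary of this region. The unit circle contributes an entire function $w_0(u)=O(e^{|u|})$. By (\ref{stokes}), the two half-lines contribute
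\begin{equation}\label{four}
w_1(u)=\frac1{2\pi}\int_1^\infty e^{-ius}A(s)\sum_{n\ge1}\frac{(-2\pi i)^n}{n!}e^{ins}\,ds,\qquad A(s)=\exp E(se^{3\pi i/2}).
\end{equation}
The function $A$ is holomorphic for $\re s>0$, and $A(s)=1+O(1/|s|)$ for $\re s\ge1$. In particular, $w_1$ is bounded for $\im u\le-1$.

Suppose that $H$ exists for arbitrarily large $N$. Replacing $H$ by $H-w_0$ and increasing $C$, we may assume that it approximates $w_1$. Fix $a'\in(a,b)$, and choose $\tau\in\pi/2+2\pi\Z$ with $|\tau-N^{a'-1}|\le\pi$. Put $\eta'=\eta^2/16$ and
$$\chi(u)=\exp\Big(i\tau u-\frac{\tau}{N}(u-N)^2\Big),\qquad I=\int_{\im u=-\eta'N}\chi(u)w_1(u)\,du.$$

\emph{Upper bound.} At $u=N(1+u_1+iu_2)$ we have $|\chi|=\exp(\tau N(u_2^2-u_2-u_1^2))$. If $|u_1|\ge\eta/2$ and $|u_2|\le\eta'$, this is at most $\exp(-\tau Nu_1^2/2)$. If $u_2=\eta'$, it is at most $\exp(-\tau N\eta'/2)$. On the segment $|u_1|\le\eta/2$ of the line of integration, we replace $w_1$ by $H$. The error is at most $N\exp(2\eta'\tau N-cN^b)$. We then move this segment onto the other three sides of the rectangle $|u_1|\le\eta/2$, $|u_2|\le\eta'$. Since $\tau N\sim N^{a'}$ and $a<a'<b$, we obtain
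$$|I|\le\exp(-c_1N^{a'})\qquad\text{for some }c_1>0.$$

\emph{Lower bound.} We insert (\ref{four}) and compute the Gaussian integral in $u$. With $Y_n=2\tau(n-N)/N$, and since $-ie^{i\tau}=1$, we get
$$I=\sum_{n\ge1}\frac{(2\pi)^n}{n!}\sqrt{\frac{N}{4\pi\tau}}\int_1^\infty A(s)\exp\Big(-\frac N{4\tau}\big((s-\tau-iY_n)^2+Y_n^2\big)\Big)ds.$$
In the $n$-th integral, we go from $1$ to $1+iY_n$ and then horizontally. The vertical part is $O(|Y_n|e^{-N(\tau-1)^2/(4\tau)})$. The horizontal part is $\sqrt{4\pi\tau/N}\,e^{-\tau(n-N)^2/N}(1+O(1/\tau))$, uniformly in $n$. Therefore
$$I=\big(1+O(1/\tau)\big)\sum_{n\ge1}\frac{(2\pi)^n}{n!}e^{-\tau(n-N)^2/N}+O(e^{-\tau N/6}).$$
The terms of this sum are positive, and the one with $n=N$ exceeds $e^{-N\log N}$. As $a'>1$, this contradicts the upper bound.
\end{proof}

\subsection{Optimality of the nonresonance condition}

We assume from now on that the roots of $P$ are meromorphic at $\ep=0$. This is achieved by substituting a power of $\ep$ for $\ep$, which does not affect (\ref{res}). For each root $\lambda$, both $1/\lambda$ and the coefficients of the polynomial $P_\lambda=P/(1-\xi/\lambda)$ are then holomorphic at $\ep=0$. The problem
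\begin{equation}\label{cex}
P(\ep,D)\partial_z^SX=P_\lambda(\ep,D)\frac{kt^k}{\lambda(\ep)}+z\big(\exp(\partial_z^SX)-1\big),\qquad f_0=\dots=f_{S-1}=0,
\end{equation}
satisfies Assumption (B).

\begin{theo}\label{opt}
Assume (A), and let $d$ be a resonant direction. There is a root $\lambda$ for which the formal solution $\hat X$ of (\ref{cex}), given by Theorem \ref{main}, is not multisummable in the direction $d$. This holds for every finite family of levels, and however small $\mathcal T$ and $R$ are.
\end{theo}
\begin{proof}
Complex conjugation exchanges $\alpha_j^+$ and $\alpha_j^-$. So we may assume that $\alpha+\alpha'\le\frac\pi2(1-q_h/q)$, where $h<j$, $q=q_j$, $\alpha=\alpha_h^+$ and $\alpha'=\alpha_j^-$. There are roots $\lambda$ and $\mu$, of exponents $q_h$ and $q$, such that for $\ph=\arg\ep$
$$\arg\lambda=\alpha-q_h(\ph-d)+O(|\ep|),\qquad\arg\mu=-\alpha'-q(\ph-d)+O(|\ep|).$$
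The main terms coincide at
\begin{equation}\label{star}
\ph_*=d-\frac{\alpha+\alpha'}{q-q_h}\ \ge\ d-\frac\pi{2q},
\end{equation}
and their common value lies in $[\alpha,\pi/2-\alpha']\subset(0,\pi/2)$. In what follows, $x$ ranges over a half-line $[x_0,\infty)$ with $x_0$ large. We write $C_b$ for the Banach space of bounded continuous functions on it, and $C_b^1$ for that of the functions which lie in $C_b$ together with their derivative.

\emph{Step 1: reduction to a first order equation.} Since $d$ is nonsingular, there is a straight covering with $\theta^p=0$ on an arc around $d$. Let $X$ be the corresponding solution. At $z=0$, equation (\ref{aux}) reads $V=P_\lambda/\lambda$. So $\partial_z^SW=1/(\lambda-\xi)$ there, and $\partial_z^SX|_{z=0}=E(\lambda x)$. We differentiate (\ref{cex}) with respect to $z$ at $z=0$. The function $v=P_\mu(\ep,D)\partial_z^{S+1}X|_{z=0}$ is then seen to satisfy
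$$\Lambda v=G,\qquad\text{where}\quad\Lambda=1+\mu^{-1}\partial_x,\quad G(x,\ep)=\Phi(\lambda(\ep)x).$$
Hence $\Lambda\hat v=\hat G$ for the expansions in $\ep$. If $h=0$, the $C_b$-valued function $G$ is holomorphic at $\ep=0$. If $h\ge1$, the $1$-Gevrey expansion of $\Phi$ and the inequalities $0<\alpha<\pi/2$ show that $\hat G$ is $q_h$-summable in the direction $d$, with sum $G$.

\emph{Step 2: two exact solutions.} Consider the integral
$$\int_0^{\infty e^{i\theta}}\frac{w(\xi/\lambda)}{\lambda\,(1-\xi/\mu)}\,e^{-x\xi}\,d\xi .$$
For $\ph$ near $\ph_*$, we take $\theta=0$ and call it $v^-$. For $\ph_*<\ph\le d+\pi/(2q)$, we take $\max(\arg\mu,-\pi/2)<\theta<\arg\lambda$ and call it $v^+$. This is possible because, for small $\ep$ in each closed subsector, $-\pi<\arg\mu<\arg\lambda$ and $|\arg\lambda|<\pi/2$. On such subsectors, $v^\pm$ are holomorphic in $\ep$, bounded uniformly in $(x,\ep)$, and satisfy $\Lambda v^\pm=G$. For $\ph$ slightly larger than $\ph_*$, the only singularity between the two half-lines is the pole $\mu$. Therefore
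\begin{equation}\label{jump}
v^+-v^-=2\pi i\,u\,w(u)\,e^{-\mu x},\qquad u=\mu/\lambda .
\end{equation}

\emph{Step 3: an approximate solution on a wide sector.} Suppose that $\hat X$ is multisummable in the direction $d$. By Cauchy's estimates, so is $\hat v\in C_b^1[[\ep]]$. After a further ramification, we can write $\hat v=\hat v_1+\hat v_2$. Here $\hat v_1$ is a sum of series which are summable in the direction $d$ with levels at most $q$, and $\hat v_2$ is $q'$-Gevrey for some $q'>q$. Let $v_1$ be the sum of $\hat v_1$.

Lemma \ref{ltaub} applies to $\Lambda\hat v_1-\hat G=-\Lambda\hat v_2$. It shows that $\Lambda v_1-G$ has the $q'$-Gevrey expansion $-\Lambda\hat v_2$ on a closed sector $\Sigma$, bisected by $d$, with opening larger than $\pi/q$. By (\ref{star}), the direction $\ph_*$ is interior to $\Sigma$.

For small $r$, let $v_{(r)}$ be the sum of $v_1$ and of the terms of $\hat v_2$ of degree less than $c_0r^{-q'}$, where $c_0>0$ is small. On $\Sigma_r=\Sigma\cap\{r/2<|\ep|<2r\}$, the Gevrey bounds give
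\begin{equation}\label{app}
v_{(r)}=O(1),\qquad Z:=\Lambda v_{(r)}-G=O\big(\exp(-cr^{-q'})\big),
\end{equation}
uniformly in $x$. Here and below, $c$ denotes positive constants independent of $r$.

For $\ph$ near $d+\pi/(2q)$, we have $\re\mu\le-c|\mu|$, because $0<\alpha'<\pi/2$. The equation $\Lambda y=Z$ then has only one bounded solution, so that
$$(v_{(r)}-v^+)(x,\ep)=-\mu\int_x^\infty e^{\mu(x'-x)}Z(x',\ep)\,dx'=O\big(\exp(-cr^{-q'})\big).$$
Now fix $x=x_0$. As functions of $\ep/r$, the differences $v_{(r)}-v^+$ are holomorphic and uniformly bounded, for small $r$, on each relatively compact subdomain of
$$\mathcal U=\{\zeta:\ 1/2<|\zeta|<2,\ \ph_*<\arg\zeta<d+\pi/(2q)\}.$$
We have just shown that they are $O(\exp(-cr^{-q'}))$ on a fixed open subset. By the two-constants theorem, the same bound holds on each compact subset of $\mathcal U$, with a smaller $c$.

\emph{Step 4: conclusion.} We have $u=\mu/\lambda=c_*(\ep e^{-i\ph_*})^{-(q-q_h)}(1+O(\ep))$, with $c_*>0$. For a large integer $N$, define $r$ by $c_*r^{-(q-q_h)}=N$. If $\eta$ is small and fixed, $u$ is a holomorphic coordinate on the disc $|u-N|<\eta N$. This disc corresponds to a subset of $\Sigma_r$, near $re^{i\ph_*}$, on which $v^-$ is defined and bounded. Its part $\im u\le-\eta^2N/16$ corresponds to values of $\ep/r$ in a fixed compact subset of $\mathcal U$. Put
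$$H(u)=\frac{e^{\mu x_0}}{2\pi i\,u}\,(v_{(r)}-v^-)(x_0,\ep).$$
By (\ref{app}), $|H|\le\exp(Cr^{-q})$ on the disc. By (\ref{jump}) and Step 3, $|H-w|\le\exp(-cr^{-q'})$ on the part just described. This contradicts Lemma \ref{lw}, with $a=q/(q-q_h)$ and $b=q'/(q-q_h)$.
\end{proof}

\textbf{Remark:} Resonance already occurs for the operators of (\ref{lm}). Take
$$P(\ep,\xi)=(1-e^{-i\pi/8}\ep\,\xi)(1-e^{i\pi/8}\ep^3\xi).$$
For $|d|<\pi/24$, one has $\alpha_1^++\alpha_2^-=\pi/4+2d<\pi/3$, so $d$ is resonant. By Theorem \ref{main}, every linear problem with this leading operator and convergent data has a $(1,3)$-summable formal solution in all these directions. The formal solution of (\ref{cex}) with $\lambda=e^{i\pi/8}/\ep$ is multisummable in none of them, although it has the two-level decomposition.

\end{document}
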